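\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{example}[1][Example]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}
\newenvironment{notations}[1][Notations]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bk}{\bar\kappa}
\newcommand{\km}{\kappa_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
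\newcommand{\cX}{\mathcal X}

\title[Sharp and generic singularity criteria]{Sharp and generic singularity criteria for the area preserving curve shortening flow with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the area preserving curve shortening flow of open plane curves that meet a convex closed curve orthogonally from outside. M\"ader-Baumdicker showed that short curves with negative area or small isoperimetric quotient become singular in finite time. We find the optimal constant in this criterion, include zero area, and extend the criterion to curves of arbitrary length. For generic short curves that turn by more than $2\pi$, we show that no isoperimetric condition is needed. Without any convexity assumption, every finite time singularity has a grim reaper or half a grim reaper as a blow-up, unless the whole curve shrinks to a point at the type~I rate. Examples show that the exceptional cases occur.
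\end{abstract}

\maketitle

\section{Introduction}

Gage \cite{Gage} introduced the area preserving curve shortening flow (APCSF)
\begin{equation}\label{flow}
\partial_t\gamma=(\kappa-\bk)\nu,\qquad \bk=\frac KL,\qquad K=\int\kappa\,ds,
\end{equation}
and proved that it deforms convex simple closed curves into circles. Here $L$ is the length, $\tau$ is the unit tangent, $J$ is the rotation by $\frac\pi2$, and $\kappa$ is the curvature with respect to $\nu=J\tau$.

Immersed closed curves can become singular. Adapting an argument of Chou \cite{Chou}, Escher and Ito \cite{EI} showed that this happens in finite time if the index $m\ge1$, the oriented area $A$ and the initial length $L_0$ satisfy $A<0$ or $L_0^2<4\pi mA$. Miura \cite{Miura} settled the case $A=0$. Wang and Kong \cite{WK} found symmetric solutions with $m\geq2$ that exist forever, and Cernomazov \cite{Cer} constructed and classified the homothetically shrinking solutions.

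The free boundary problem is due to M\"ader-Baumdicker \cite{MB1}. Fix a smooth, convex, positively oriented simple closed curve $\Sigma$, with inner normal $\nu_\Sigma$, bounding a domain $G$ of area $|G|$. An \emph{initial curve} is a smooth immersion $\gamma:[0,1]\to\R^2$ with
\begin{equation}\label{bc}
\gamma(0),\gamma(1)\in\Sigma,\qquad \tau(0)=-\nu_\Sigma(\gamma(0)),\qquad \tau(1)=\nu_\Sigma(\gamma(1)).
\end{equation}
It may cross itself and pass through $G$. An initial curve $\gamma_0$ generates a solution $\gamma_t$ of \eqref{flow}, \eqref{bc} on a maximal time interval $[0,T)$. If $T<\infty$, the singularity is of \emph{type I} when $(T-t)\kappa^2$ is bounded, and of \emph{type II} otherwise. Conditions for $T=\infty$ are given in \cite{MB1}. M\"ader-Baumdicker, Neumayer, Park and Rupflin \cite{MNPR} proved exponential convergence of global solutions that stay outside $G$ and have bounded $K$, if $\Sigma$ is a circle or a nondegeneracy condition holds.

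The strongest singularity criterion we know of in this setting is \cite[Theorem~1.1]{MB2}. Let $d_\Sigma$ be the minimum width of $\Sigma$. Suppose that $L_0<d_\Sigma$ and $(2l-2)\pi<K(\gamma_0)<2l\pi$ with $l\in\N$. Close $\gamma_0$ by the \emph{short piece} of $\Sigma$, along which the normal turns by less than $\pi$, and let $A$ be the oriented area. The theorem says that a type II singularity forms in finite time if
\begin{equation}\label{old}
A<0\qquad\text{or}\qquad L_0^2\le\pi\frac{(2l-1)^2}{l}A .
\end{equation}
A remark in \cite{MB2} lowers the denominator to $l-\frac7{20\pi}$ and notes that this is still not sharp. For convex $\gamma_0$, the blow-up is shown there to be a grim reaper or half of one. This leaves the following questions.
\begin{itemize}
\item What is the optimal constant, and what happens if $A=0$?
\item Does a typical curve need any isoperimetric condition to become singular?
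\item What holds for curves longer than $d_\Sigma$?
\item What do the singularities of non-convex curves look like?
\end{itemize}

We need two notions to state the answers. First, a long curve has no preferred closing path. The homotopy classes of paths in $\Sigma$ from $\gamma(1)$ to $\gamma(0)$ are indexed by the odd integers $n$, where $n\pi$ is $K$ plus the signed turning of $\Sigma$ along the path. The corresponding oriented areas $A_n$ are all preserved by the flow, and
\begin{equation}\label{shift}
A_{n+2}=A_n+|G|.
\end{equation}
The area $A$ above is $A_{2l-1}$. Second, the set $\cX$ of initial curves is a Baire space in the $C^\infty$ topology. In Section~\ref{sec3} we define a set $\cM\subset\cX$ and prove that it is meagre in $\cX$, and also in every level set of $A_1$. Curves outside $\cM$ are called \emph{generic}. In particular, every initial curve is a smooth limit of generic ones with the same areas.

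\begin{theorem}\label{thmA}
Let $\gamma_0$ be an initial curve with $L_0\le d_\Sigma$, oriented so that $K(\gamma_0)>0$. Define $l\in\N$ by $(2l-2)\pi<K(\gamma_0)<2l\pi$ and put $A=A_{2l-1}(\gamma_0)$. Then $T<\infty$ in each of the following cases:
\begin{enumerate}
\item $A\le0$;
\item $L_0^2<2\pi(2l-1)A$;
\item $l\ge2$ and $\gamma_0$ is generic.
\end{enumerate}
The singularity is of type II, except possibly when $A=0$ and $l\ge2$. The constant $2\pi(2l-1)$ is optimal for every $\Sigma$ and every $l$.
\end{theorem}

The length hypothesis cannot simply be deleted, even from \eqref{old}; see Example Two. For long curves one has to use all the areas $A_n$. Call an odd integer $n$ \emph{admissible} for $\gamma_0$ if
\[
0<2\pi nA_n(\gamma_0)\le L_0^2 .
\]

\begin{theorem}\label{thmB}
Let $\gamma_0$ be an initial curve of any length. Then $T<\infty$ in each of the following cases:
\begin{enumerate}
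\item no odd integer is admissible;
\item $\gamma_0$ is generic, and neither $1$ nor $-1$ is admissible.
\end{enumerate}
\end{theorem}

The last theorem applies to all singularities, whatever their cause.

\begin{theorem}\label{thmC}
Let $\gamma_0$ be any initial curve with $T<\infty$.
\begin{enumerate}
\item If the singularity is of type II, then every Hamilton blow-up is a grim reaper, or half a grim reaper meeting a line orthogonally.
\item If it is of type I, then $\gamma_t$ shrinks to a point of $\Sigma$, with $L^2$ comparable to $T-t$. Moreover, $K\to n\pi$ for an odd $n$ with $|n|\ge3$ and $A_n(\gamma_0)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Equality in Theorem~\ref{thmA}(ii) also forces $T<\infty$, unless $\gamma_0$ is a circular arc whose endpoints are joined by a straight segment of $\Sigma$.
\item By \eqref{shift} and Theorems~\ref{thmB} and~\ref{thmC}, the hypothesis $L_0\le d_\Sigma$ may be replaced by $K(\gamma_0)\notin2\pi\Z$ and $L_0^2<2\pi(|G|-|A|)$. This allows much longer curves if $G$ is long and thin.
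\item The word ``generic'' cannot be omitted (Example One). Type I singularities occur for every $l\ge2$ if $\Sigma$ contains a segment (Example Three). We do not know whether they occur for strictly convex $\Sigma$, or whether $\cM$ is nowhere dense.
\end{enumerate}
\end{remark}

Section~\ref{sec2} follows the strategy of \cite{EI,MB2}: a global solution subconverges to an arc, and the arc restricts the initial data. We add a bound for $K$ that needs no length hypothesis and a sharp inequality for the arcs. Zero area is handled by rescaling to unit length, as in \cite{Miura}. In Section~\ref{sec3} we show that generic solutions avoid the multiply covered arcs. Section~\ref{sec4} treats the blow-ups, and Section~\ref{sec5} contains the examples.

\section{Singularities in finite time}\label{sec2}

\begin{notations}
We write $V=\kappa-\bk$, $E=\int V^2ds$, $\km=\max|\kappa|$ and $x\wedge y=\la Jx,y\ra$. The curvatures of $\Sigma$ at $\gamma(0)$ and $\gamma(1)$ are $k_0,k_1\geq0$. Let $f:\R\to\Sigma$ be a periodic arclength parametrization with nondecreasing tangent angle $\vartheta$. Numbered references to \cite{MB2} are to the arXiv version.
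\end{notations}

Condition \eqref{bc} says that $\nu(0)=\tau_\Sigma(\gamma(0))$ and $\nu(1)=-\tau_\Sigma(\gamma(1))$. So for every odd $n$ there are $\alpha,\beta\in\R$, unique up to adding a common period, with
\begin{equation}\label{lift}
f(\alpha)=\gamma(0),\qquad f(\beta)=\gamma(1),\qquad K=n\pi+\vartheta(\beta)-\vartheta(\alpha).
\end{equation}

\begin{definition}
Let $\sigma_n$ be the path along $f$ from $\beta$ to $\alpha$. The oriented area of $\gamma+\sigma_n$ is
\[
A_n(\gamma)=\frac12\int_\gamma x\wedge dx-\frac12\int_\alpha^\beta f\wedge f'\,ds .
\]
\end{definition}

Decreasing $\beta$ by a period raises $n$ by $2$, which gives \eqref{shift}. If $|K-n\pi|<\pi$, then $\sigma_n$ is the short piece. Reversing the orientation changes the signs of $K$, $n$ and the area. The function $A_n$ is continuous under $C^1$ convergence, and its first variation is $-\int w\,ds$, where $w$ is the normal velocity. Hence the flow preserves $A_n$. For $t>0$ we have (see \cite[Section~2]{MB1})
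\begin{gather}
\partial_t ds=-\kappa V ds,\quad \kappa_t=\kappa_{ss}+\kappa^2V,\quad \kappa_s(0)=k_0V(0),\quad\kappa_s(1)=-k_1V(1),\label{evol}\\
L'=-E,\qquad L\bk'=\bk E-k_0V(0)-k_1V(1).\label{evol2}
\end{gather}

We use the following facts from parabolic theory.

\begin{lemma}\label{std}
\begin{enumerate}
\item The solution is $C^2$ in space up to $t=0$ and smooth for $t>0$. It satisfies $\frac d{dt}\km^2\le4\km^4$ almost everywhere. If $T<\infty$, then $\km^2\ge\frac1{4(T-t)}$.
\item If $r\le1$, and $|\kappa|\le\Lambda/r$ and $L\ge r/\Lambda$ on $[t-r^2,t]$, then $|\partial_s^k\kappa|\le C(k,\Lambda,\Sigma)r^{-k-1}$ at time $t$.
\item If $t_1<T$, then the solutions from nearby initial curves exist on $[0,t_1]$. Parametrized with constant speed, they depend continuously in $C^0([0,t_1];C^2)$ on the initial curve. For a smooth family of initial curves $\gamma_0^\eps$, they are smooth in $(x,t,\eps)$ for $t>0$, and $\la\partial_\eps\gamma,\nu\ra$ is continuous up to $t=0$.
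\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Proposition~2.4]{MB1} together with \cite[Lemma~2.14]{MB2} and its proof. For the other parts, write the curves as graphs in coordinates adapted to $\Sigma$, as in \cite{Stahl,MB1}. The flow becomes a quasilinear parabolic equation with homogeneous Neumann conditions and the forcing term $\bk$.

In (ii), rescale to $r=1$ and use local graphs. By \eqref{evol2}, $\bk$ is Lipschitz in time and always has one more time derivative than $\kappa$. So the Schauder estimates \cite[Chapter~IV]{LSU} can be iterated.

In (iii), use graphs over finitely many fixed curves on successive time intervals. By \eqref{lift}, $\bk$ depends smoothly on the graph function in the $C^1$ norm, so it is of lower order. The implicit function theorem in parabolic H\"older spaces gives the claim.
\end{proof}

\begin{lemma}\label{Kbound}
Along every solution, $K$ is bounded on $[0,T)$. If $L_0\le d_\Sigma$, then $K$ never lies in $2\pi\Z$.
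\end{lemma}

\begin{proof}
Put the origin in $G$, so that $f\wedge f'\ge c>0$, and take $n=1$ in \eqref{lift}. Then
\[
c|\beta-\alpha|\le2|A_1(\gamma_0)|+L_0(L_0+\max|f|),
\]
and \eqref{lift} bounds $K$. If $K\in2\pi\Z$, then $\Sigma$ has opposite tangents at the endpoints, so their distance is at least $d_\Sigma$. The curve is not a segment, because an outer normal ray never returns to $\Sigma$. Hence $L>d_\Sigma$.
\end{proof}

For odd $n>0$ put $I_n=[n\pi,(n+1)\pi)$ and $I_{-n}=-I_n$. These intervals have positive distance from each other.

\begin{lemma}\label{arcs}
An initial curve of constant curvature is a circular arc. It satisfies $K\in I_n$ for some odd $n$, and
\[
0<2\pi nA_n\le L^2 .
\]
Equality holds only if $\sigma_n$ is a segment.
\end{lemma}

\begin{proof}
The curve is not a segment. Orient it so that $\kappa=1/r>0$ and put the centre at the origin. Then $\gamma=-r\nu$, so the endpoints are $p=-r\tau_\Sigma(p)$ and $q=r\tau_\Sigma(q)$. Choose $n$ odd with $\omega:=K-n\pi\in[-\pi,\pi)$. By \eqref{lift} and the convexity of $G$,
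\[
0\le\la q-p,\nu_\Sigma(p)\ra=r\sin\omega .
\]
The value $\omega=-\pi$ would give $p=q$ with $\tau_\Sigma(p)=-\tau_\Sigma(q)$, which is impossible. Hence $\omega\in[0,\pi)$, and $n\ge1$ because $K>0$.

The tangent lines of $\Sigma$ at $p$ and $q$ pass through the origin. If $\omega=0$, then $\sigma_n$ is a segment through the origin and $\int_\alpha^\beta f\wedge f'=0$. If $\omega>0$, then $\sigma_n$ is a convex arc in the triangle with vertices $p,0,q$, whose area is $\frac12r^2\sin\omega$. In that case $-\frac12\int_\alpha^\beta f\wedge f'$ is the area of the part of the triangle outside $G$. In both cases
\begin{equation}\label{arcarea}
Kr^2\le2A_n\le(K+\sin\omega)r^2 .
\end{equation}
Therefore $0<2\pi nA_n\le n\pi(n\pi+2\omega)r^2=L^2-\omega^2r^2$.
\end{proof}

\begin{lemma}\label{shrink}
Suppose that $L\to0$ as $t\to T$. Then $T<\infty$ and $L^2\ge c(T-t)$ for some $c>0$. Moreover, $K\to n\pi$ for an odd $n$ with $A_n(\gamma_0)=0$.
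\end{lemma}

\begin{proof}
For $t$ near $T$, the endpoints are joined by a piece of $\Sigma$ of length at most $2L$. This piece is $\sigma_n$ for an odd $n$ with $|K-n\pi|\le CL$. By continuity, $n$ does not depend on $t$. Since $|A_n|\le CL^2$ and $A_n$ is constant, $A_n=0$.

Suppose that $LE\to0$ along a sequence $t_j\to T$. Then $\int|\kappa-\bk|ds\le(LE)^{1/2}\to0$. After rigid motions, the curves $\gamma_{t_j}/L(t_j)$ therefore converge in $C^1$ to a circular arc of length $1$ and total curvature $n\pi$. The rescaled paths $\sigma_n$ converge to its chord, which is a diameter. Hence $A_n/L(t_j)^2\to\frac1{2\pi n}$, a contradiction. So $(L^2)'=-2LE\le-c<0$ near $T$, and the remaining claims follow by integration.
\end{proof}

\begin{lemma}\label{energy}
For $t>0$ we have $E'+\|V\|_\infty^2\le7E^3+(1+4\bk^2)E$.
\end{lemma}

\begin{proof}
By \eqref{evol} and $\int V ds=0$,
\[
E'=-2\int V_s^2ds-2k_0V(0)^2-2k_1V(1)^2+\int(V^2+3\bk V+2\bk^2)V^2ds .
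\]
Since $V$ has a zero, $\|V\|_\infty^2\le2E^{1/2}\|V_s\|_2\le E+\|V_s\|_2^2$. The last integral is at most
\[
\tfrac52E\|V\|_\infty^2+\tfrac72\bk^2E\le\|V_s\|_2^2+\tfrac{25}4E^3+\tfrac72\bk^2E.\qedhere
\]
\end{proof}

\begin{proposition}\label{global}
Let $T=\infty$. Then $L_\infty:=\lim L>0$ and $\|V\|_\infty\to0$. There is a unique odd integer $n_\infty$ such that all limit points of $K$ lie in $I_{n_\infty}$, and
\[
0<2\pi n_\infty A_{n_\infty}(\gamma_0)\le L_\infty^2\le L_0^2 .
\]
\end{proposition}

\begin{proof}
Lemmas~\ref{shrink} and~\ref{Kbound} show that $L_\infty>0$ and that $\bk$ is bounded. Also $\int_0^\infty E\,dt\le L_0$. As long as $E\le1$ on $[t_*,t]$, Lemma~\ref{energy} gives
\[
E(t)+\int_{t_*}^t\|V\|_\infty^2\le E(t_*)+C\int_{t_*}^\infty E .
\]
The right side is arbitrarily small for suitable large $t_*$. Hence $E\to0$, and $\|V\|_\infty^2$ is integrable near infinity.

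Put $M=1+\sup|\bk|$. For large $t$, the interval $[t-\frac1{8M^2},t]$ contains a time at which $\km\le M$. Lemma~\ref{std}(i) then gives $\km^2(t)\le2M^2$. By Lemma~\ref{std}(ii), $V_s$ is bounded for large $t$, so $\|V\|_\infty^2\le2E^{1/2}\|V_s\|_2\to0$.

Consequently, every sequence $t_j\to\infty$ has a subsequence along which the curves, parametrized with constant speed, converge in $C^2$. The limit is an initial curve of constant curvature with length $L_\infty$ and the same areas as $\gamma_0$. By Lemma~\ref{arcs}, the set of limit points of $K$ lies in $\bigcup_nI_n$. This set is connected, so it lies in a single $I_n$. The inequality follows from Lemma~\ref{arcs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(i) and of cases (i), (ii) in Theorem~\ref{thmA}]
If $T=\infty$, then $n_\infty$ is admissible. This proves Theorem~\ref{thmB}(i). In the setting of Theorem~\ref{thmA}, Lemma~\ref{Kbound} keeps $K$ in $((2l-2)\pi,2l\pi)$. So $T=\infty$ implies
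\begin{equation}\label{trap}
n_\infty=2l-1\qquad\text{and}\qquad0<2\pi(2l-1)A\le L_0^2 ,
\end{equation}
which excludes (i) and (ii). If equality holds in \eqref{trap}, then $L$ is constant and $V\equiv0$. The equality case of Lemma~\ref{arcs} then gives part (i) of the remark in the introduction.
\end{proof}

\section{Singularities of generic curves}\label{sec3}

The set $\cX$ and the level sets of $A_1$ in it are locally closed in $C^\infty([0,1],\R^2)$, so they are Baire spaces.

\begin{definition}
$\cM$ is the set of initial curves with $T=\infty$ and $|n_\infty|\ge3$.
\end{definition}

\begin{theorem}\label{meagre}
The set $\cM$ is meagre in $\cX$, and its intersection with any level set of $A_1$ is meagre in that level set.
\end{theorem}

By Proposition~\ref{global} and \eqref{trap}, this yields Theorem~\ref{thmB}(ii) and case (iii) of Theorem~\ref{thmA}.

Combining an unstable direction with the dense range of the linearized flow is a classical idea \cite{Henry}. For related arguments in mean curvature flow see \cite{CM,SX}. In our setting the limit arcs may be degenerate and need not be isolated, and we have only proved subconvergence. We therefore use a cone of unstable directions that moves with the solution.

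In this section all curves are parametrized with constant speed by $x\in[0,1]$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and norm of $L^2(0,1)$. Let $H$ be the subspace of functions with mean zero, and let $\Pi$ be the projection onto $H$. For $P=(L,\bk,k_0,k_1)$ with $L>0$ and $k_0,k_1\geq0$, consider on $H\cap H^1$ the form
\[
Q(w)=L^{-2}\|w_x\|^2-\bk^2\|w\|^2+L^{-1}\big(k_0w(0)^2+k_1w(1)^2\big).
\]
The associated self-adjoint operator on $H$ is $\cL w=-\Pi(w_{ss}+\bk^2w)$, where $\partial_s=L^{-1}\partial_x$, with the boundary conditions
\begin{equation}\label{robin}
w_s(0)=k_0w(0),\qquad w_s(1)=-k_1w(1).
\end{equation}
It has compact resolvent.

\begin{lemma}\label{eigen}
The lowest eigenvalue $\lambda$ of $\cL$ is simple and satisfies $\lambda\le4\pi^2L^{-2}-\bk^2$. It has a unit eigenfunction $\phi$ with $\phi(0)>0$, and $(\lambda,\phi)\in\R\times H^1$ depends smoothly on $P$.
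\end{lemma}

\begin{proof}
The test function $\sin2\pi x$ gives the bound. An eigenfunction solves $\phi_{xx}+\omega^2\phi=\text{const}$, where $\omega^2=L^2(\lambda+\bk^2)>0$. If $\phi(0)=0$, then $\phi_x(0)=0$ by \eqref{robin}. So $\phi$ is a multiple of $1-\cos\omega x$, which has positive mean, and therefore $\phi=0$. Thus evaluation at $0$ is injective on the eigenspace. This gives simplicity and the normalization. Smooth dependence follows from simplicity and the implicit function theorem.
\end{proof}

We now linearize the flow. Let $\gamma(x,t,\eps)$ be a family of solutions with $A_1$ independent of $\eps$, and write
\[
\partial_t\gamma=V\nu+\zeta\tau,\qquad\partial_\eps\gamma=w\nu+\xi\tau .
\]
Then $w\in H$. The functions $\zeta$ and $\xi$ vanish at both endpoints, and constant speed gives $\zeta_s=\Pi(\kappa V)$ and $\xi_s=\Pi(\kappa w)$. In \eqref{lift} we have $\alpha_\eps=w(0)$ and $\beta_\eps=-w(1)$, and differentiating \eqref{bc} gives \eqref{robin}. The variation formula for the curvature reads
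\begin{equation}\label{Veps}
V_\eps=w_{ss}+\kappa^2w+\xi V_s-\bk_\eps .
\end{equation}
Comparing the normal components of $\partial_t\partial_\eps\gamma$ and $\partial_\eps\partial_t\gamma$ gives $w_t+\xi V_s=V_\eps+\zeta w_s$. Hence
\begin{equation}\label{lin}
w_t+\cL w=Bw,\qquad Bw=\Pi\big((\kappa^2-\bk^2)w+\zeta w_s\big),
\end{equation}
where $\cL$ is taken at the parameters $P$ of the curve at time $t$. The adjoint of $B$ is $B^*z=\Pi((\kappa^2-\bk^2)z-(\zeta z)_s)$. If $|V|\le\delta$, then
\begin{equation}\label{small}
\begin{gathered}
\|Bw\|+\|B^*w\|\le C\delta\|w\|_{H^1},\qquad|\la Bw,w\ra|\le C\delta\|w\|^2,\\
|P_t|\le C\delta,\qquad|P_\eps|\le C\|w\|_{H^1},\qquad\|\xi\|_{H^1}\le C\|w\| .
\end{gathered}
\end{equation}
Here $C$ depends only on $\Sigma$ and on bounds for $|\kappa|$, $L$ and $1/L$. The second estimate uses an integration by parts. It shows that a solution of \eqref{lin} is determined by its initial value.

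\begin{lemma}\label{dense}
Let $\gamma_0\in\cX$ and $0<t_1<T$. Consider all smooth families $\gamma_0^\eps\in\cX$ through $\gamma_0$ with constant $A_1$. The functions $w(\cdot,t_1,0)$ that they produce are dense in $H$.
\end{lemma}

\begin{proof}
Let $w_0,\chi\in C_c^\infty(0,1)$ have means $0$ and $1$. By the implicit function theorem, $\gamma_0+(\eps w_0+c(\eps)\chi)\nu$ has constant $A_1$ for a smooth function $c(\eps)=O(\eps^2)$. The corresponding $w$ solves \eqref{lin} with initial value $w_0$. As $w_0$ varies, the functions $w(t_1)$ form a linear subspace of $H$. Let $z_1\in H$ be orthogonal to it.

Solve $-z_t+\cL z=B^*z$ backwards from $z(t_1)=z_1$. By linear parabolic theory, $z\in C^0([0,t_1];H)$, and $z$ is smooth for $0<t<t_1$. The product $\la w,z\ra$ is constant in time. Since the $w_0$ are dense in $H$, we get $z(0)=0$.

It remains to show $z_1=0$. We use the Dirichlet quotient argument of \cite{BT}. Put $y(t)=z(t_1-t)$, so that $y_t+\cL y=B^*y$, with the coefficients reversed in time. While $y\ne0$, let $N=Q(y)/\|y\|^2$, and let $\dot Q$ denote the time derivative of the form. Since $(\cL-N)y\perp y$,
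\[
\|y\|^2N'=\dot Q(y)-2\|(\cL-N)y\|^2+2\la(\cL-N)y,B^*y\ra\le\dot Q(y)+\|B^*y\|^2 .
\]
The curvature is bounded on $[0,t_1]$. So by \eqref{small}, the right side is at most $C\|y\|_{H^1}^2\le C'(N+C')\|y\|^2$. If $z_1\neq0$, start at a small positive time at which $y\ne0$. From then on $N$ stays bounded, and so does $(\log\|y\|)'$. Thus $y(t_1)\ne0$, contradicting $z(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meagre}]
For $j\in\N$ let $\cP_j$ be the compact set of parameters with
\[
1/j\le L\le j,\qquad\tfrac52\pi\le L|\bk|\le j,\qquad0\le k_0,k_1\le\max\kappa_\Sigma .
\]
By Lemma~\ref{eigen} there is $\mu>0$ such that, on $\cP_j$, we have $\lambda\le-\mu$ and the second eigenvalue is at least $\lambda+\mu$. Below, $C$ depends only on $j$ and $\Sigma$, and $\delta=\delta_j\in(0,1]$ is chosen small in terms of $C$ and $\mu$.

For $i\in\N$ let $\cM_{ij}$ be the set of initial curves such that $T=\infty$, $|\kappa|\le i$ on $[0,i]$, and
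\[
P(t)\in\cP_j,\qquad|V|\le\delta\qquad\text{for all }t\ge i .
\]
These sets cover $\cM$ by Proposition~\ref{global}. They are closed. Indeed, by Lemma~\ref{std}(iii) the bounds pass to the solution from a limit curve on its interval of existence, and Lemma~\ref{std}(i) then gives $T=\infty$. So it suffices to show that $\cM_{ij}$ has no interior point relative to a level set of $A_1$.

Suppose that $\gamma_0$ is such a point. Put
\[
a=\la w,\phi\ra,\qquad\rho=\frac a{\|w\|},\qquad N=\frac{Q(w)}{\|w\|^2}.
\]
By Lemma~\ref{dense} and continuity, there is a family $\gamma_0^\eps\in\cM_{ij}$, $0\le\eps\le\eps_0$, with constant $A_1$ and with $\rho>\frac12$ at time $i$ for every $\eps$.

\emph{Step 1: $a$ grows exponentially.} For $t\ge i$, \eqref{lin}, \eqref{small} and Lemma~\ref{eigen} give
\[
a_t=-\lambda a+\la w,B^*\phi+\phi_t\ra=-\lambda a+O(\delta)\|w\|,\qquad(\log\|w\|)_t=-N+O(\delta).
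\]
Therefore
\begin{equation}\label{rho}
\rho_t=(N-\lambda)\rho+O(\delta),\qquad\text{while}\quad N-\lambda\ge\mu(1-\rho^2).
\end{equation}
For small $\delta$, this gives $\rho_t>0$ whenever $\rho=\frac12$. So $\rho>\frac12$ persists, $\|w\|\le2a$, and
\begin{equation}\label{grow}
\tfrac\mu2a\le a_t\le Ca\qquad\text{for all }t\ge i .
\end{equation}
Since $\rho\le1$, \eqref{rho} also gives $\int_t^{t+1}(N-\lambda)\le C$. As $\|w\|_{H^1}^2\le C(1+N-\lambda)\|w\|^2$, we obtain
\begin{equation}\label{H1}
\int_t^{t+1}\|w\|_{H^1}\le Ca(t).
\end{equation}

\emph{Step 2: $a$ is controlled by the derivative of a bounded function.} Let $\Phi(t,\eps)=\la V,\phi\ra$, so that $|\Phi|\le\delta$. By \eqref{Veps} and \eqref{small},
\begin{align*}
\Phi_\eps&=-\lambda a+\la(\kappa^2-\bk^2)w,\phi\ra-\la V,(\xi\phi)_s\ra+\la V,\phi_\eps\ra\\
&\ge\mu a-C\delta\|w\|_{H^1}.
\end{align*}
For small $\delta$, \eqref{grow} and \eqref{H1} give $\int_t^{t+1}\Phi_\eps\ge\frac\mu2a(t,\eps)$. Integrating over $\eps$, we find
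\[
2\delta\ge\frac\mu2\int_0^{\eps_0}a(t,\eps)\,d\eps\ge\frac\mu2e^{\mu(t-i)/2}\int_0^{\eps_0}a(i,\eps)\,d\eps .
\]
This is false for large $t$.
\end{proof}

\section{The type of the singularities}\label{sec4}

Let $T<\infty$, and return to the parametrization \eqref{flow}. Whether or not $L\to0$, Lemmas~\ref{shrink} and~\ref{Kbound} give
\begin{equation}\label{lower}
L^2\ge c(T-t),\qquad|\bk|\le C(T-t)^{-1/2}.
\end{equation}
The next two lemmas adapt Altschuler's method for the curve shortening flow \cite{Alt}. Let $D(t)$ be the sum of $|\kappa_s|$ over the simple interior zeros of $\kappa(\cdot,t)$.

\begin{lemma}\label{total}
We have $\Lambda:=\sup_t\int|\kappa|ds<\infty$ and $\int_{T/2}^TD\,dt<\infty$.
\end{lemma}

\begin{proof}
Let $\varphi(\kappa)=(\kappa^2+\eps^2)^{1/2}$. By \eqref{evol},
\[
\frac d{dt}\int\varphi\,ds+\int\varphi''\kappa_s^2\,ds=\big[\varphi'\kappa_s\big]_0^1+\int(\kappa\varphi'-\varphi)\kappa V\,ds .
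\]
Since $\kappa\varphi'\ge0$ and $|\varphi'|\le1$, the boundary term is at most $(k_0+k_1)|\bk|$. The last integrand is at most $\eps^2|V|$. Also $\liminf_{\eps\to0}\int\varphi''\kappa_s^2ds\ge2D$. Integrate over $[T/2,t]$ and let $\eps\to0$, using Fatou's lemma. The claim follows because $|\bk|$ is integrable by \eqref{lower}.
\end{proof}

Given $t_j\to T$, $p_j\in[0,1]$ and $Q_j>0$ with $Q_j^2(T-t_j)\ge1$, put
\[
\gamma_j(\cdot,t)=Q_j\big(\gamma(\cdot,t_j+t/Q_j^2)-\gamma(p_j,t_j)\big).
\]
We reparametrize $\gamma_j$ by its arclength from $p_j$ at time $0$.

\begin{lemma}\label{limit}
Let $I\ni0$ be an open interval. Suppose that on each compact subinterval the $\gamma_j$ are defined for large $j$ and have uniformly bounded curvature. Then a subsequence converges locally smoothly to a flow of complete curves on $I$, whose endpoints, if any, meet a fixed line orthogonally. Each limit curve has $\int|\kappa|ds\le\Lambda$, and its curvature does not change sign.

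If $Q_jL(t_j)\to\infty$, the limit has at most one endpoint and solves $\partial_t\gamma=\kappa\nu$. After reflection at the line, if necessary, it is a curve shortening flow defined on $\R\times I$.
\end{lemma}

\begin{proof}
By \eqref{lower}, the length of $\gamma_j$ at time $0$ is bounded below. By \eqref{evol}, the lengths at different times are comparable on compact subintervals. So Lemma~\ref{std}(ii) gives subconvergence. If an endpoint stays at bounded distance, the rescaled support curves subconverge to a line. If the lengths tend to infinity, the mean curvatures $\bk$ of the $\gamma_j$ tend to $0$ by Lemma~\ref{Kbound}.

The integral $\int D\,dt$ is scale invariant. By Lemma~\ref{total}, it tends to $0$ for $\gamma_j$ on compact subintervals of $I$. A simple interior zero of the limit curvature would give $D\ge c>0$ for $\gamma_j$ on a fixed time interval. So there is no such zero.

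Suppose that the limit curvature has opposite signs at two points at some time. These signs persist for a short time, and $\kappa$ solves a linear parabolic equation between the two points. By Angenent's theorem \cite{Ang}, the number of zeros between them is finite at later times and drops at every time with a multiple zero. Hence at some time all these zeros are simple. There is at least one, which is a contradiction.
\end{proof}

\begin{lemma}\label{liouville}
Let $\gamma:\R\times(-\infty,0)\to\R^2$ be a curve shortening flow of complete curves with $\int|\kappa|ds\le\Lambda$ and $\kappa^2\le C/|t|$. Then $\kappa\equiv0$.
\end{lemma}

\begin{proof}
Each curve splits into a bounded number of graphs of slope at most $1$. So its length in any disc of radius $r$ is at most $C(\Lambda)r$. Huisken's monotonicity formula \cite{Hui} therefore applies and gives
\[
\int_{-\infty}^{-1}\int\Big(\kappa+\frac{\la\gamma,\nu\ra}{2|t|}\Big)^2\frac{e^{-|\gamma|^2/4|t|}}{|t|^{1/2}}\,ds\,dt<\infty .
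\]
The speed bound gives $|\gamma(0,t)|\le C|t|^{1/2}$ for $t\le-1$. Hence there are $t_j\to-\infty$ such that the curves $|t_j|^{-1/2}\gamma(\cdot,t_j)$, parametrized by arclength from $0$, converge locally smoothly to a solution of $\kappa=-\frac12\la\gamma,\nu\ra$. On this limit, $\kappa e^{-|\gamma|^2/4}$ is constant. The limit has infinite length and $\int|\kappa|ds\le\Lambda$, so it is a line.

Let $d(p,t)$ be the intrinsic distance from $0$ to $p$. Its time derivative is minus the integral of $\kappa^2$ between these points, so $d_t\ge-C_1|t|^{-1/2}$. Choose a smooth nonincreasing $\psi$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. For $R>0$ set
\[
\chi=\psi\Big(\frac{d-2C_1|t|^{1/2}}{R|t_j|^{1/2}}\Big).
\]
Then $\chi_t\le0$ and $|\chi_{ss}|\le CR^{-2}|t_j|^{-1}$. Since $\partial_t(|\kappa|ds)\le|\kappa|_{ss}ds$ in the weak sense, we get for $t>t_j$
\[
\int_{\gamma_t}\chi|\kappa|\,ds\le\int_{\gamma_{t_j}}\chi|\kappa|\,ds+C\Lambda R^{-2}.
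\]
As $j\to\infty$, the integral on the right tends to $0$ by the convergence to a line, while $\chi(\cdot,t)\to1$. Letting $R\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(i) A \emph{Hamilton blow-up} is a subsequential limit of the $\gamma_j$ for the following choices. Let $(p_j,t_j)$ maximize $\kappa^2(p,t)(T-\frac1j-t)$ on $[0,1]\times[0,T-\frac1j]$, call the maximum $\omega_j$, and put $Q_j=|\kappa(p_j,t_j)|$.

For a type II singularity, $\omega_j\to\infty$. Hence $Q_j\to\infty$ and $t_j\to T$, and \eqref{lower} gives $Q_jL(t_j)\to\infty$. The curvature of $\gamma_j$ satisfies $\kappa^2\le\omega_j/(\omega_j-t)$ for $-Q_j^2t_j\le t<\omega_j$. So Lemma~\ref{limit} applies with $I=\R$. After reflection if necessary, the limit is a complete eternal curve shortening flow with $|\kappa|\le1$. Orient it so that $\kappa(0,0)=1$.

On each curve, $\kappa$ has only one sign, and $\kappa\le0$ would be preserved by the maximum principle. Hence $\kappa\ge0$ at all times, and $\kappa>0$ by the strong maximum principle. By \cite[Theorem~1.3]{Ham}, a complete, strictly convex eternal solution whose curvature attains its space-time maximum is a translating soliton. So the limit is a grim reaper. If we reflected, the line is its unique axis of symmetry.

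(ii) Take any $t_j\to T$, a maximum point $p_j$ of $|\kappa(\cdot,t_j)|$, and $Q_j=(T-t_j)^{-1/2}$. Lemma~\ref{limit} applies with $I=(-\infty,1)$. The limit satisfies $\kappa^2\le C/(1-t)$, and $|\kappa(0,0)|\ge\frac12$ by Lemma~\ref{std}(i). By Lemma~\ref{liouville}, $Q_jL(t_j)$ cannot tend to infinity. Since the sequence was arbitrary, $L^2\le C(T-t)$.

The speed is integrable in time, so the curves shrink to a point of $\Sigma$. Lemma~\ref{shrink} gives $K\to n\pi$ and $A_n=0$. The limit curve at time $0$ is compact and meets a line orthogonally at both ends. It has total curvature $n\pi$, and it encloses area zero with the line. If $|n|=1$, it is a convex arc on one side of the line, because $\kappa$ does not change sign. Such an arc encloses nonzero area. Hence $|n|\ge3$.
\end{proof}

In the setting of Theorem~\ref{thmA}, Lemma~\ref{Kbound} forces $n=2l-1$ in (ii). So a type I singularity requires $A=0$ and $l\ge2$. Only the optimality of the constant remains to be proved.

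\section{Examples}\label{sec5}

\begin{example}[Example One]
\emph{The constant is optimal for every $\Sigma$.} Let $n=2l-1$. If $\Sigma$ contains a segment, then small arcs of total curvature $n\pi$ centred on it are stationary and have $L^2=2\pi nA_n$.

Otherwise $\vartheta$ is strictly increasing, and $F=f\circ\vartheta^{-1}$ is continuous. Put $e(\theta)=(\cos\theta,\sin\theta)$ and fix $\omega\in(0,\pi)$. The function
\[
\theta\mapsto\big\la F(\theta+\omega)-F(\theta),Je(\theta+\tfrac\omega2)\big\ra=\int_{\{\theta\le\vartheta\le\theta+\omega\}}\sin\big(\vartheta(s)-\theta-\tfrac\omega2\big)\,ds
\]
has mean zero over a period, by Fubini's theorem. At one of its zeros, the points $p=F(\theta)$ and $q=F(\theta+\omega)$ satisfy $q-p=r(\tau_\Sigma(p)+\tau_\Sigma(q))$ with $r>0$. The arc from $p$ with centre $p+r\tau_\Sigma(p)$ and total curvature $n\pi+\omega$ ends at $q$ and satisfies \eqref{bc}. It is stationary, and \eqref{arcarea} gives $L^2\le2(n\pi+\omega)A_n$. As $\omega\to0$ we have $r\to0$, so eventually $L<d_\Sigma$.

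This completes the proof of Theorem~\ref{thmA}. It also shows that $\cM$ contains short curves for every $l\ge2$.

Theorem~\ref{thmB}(i) is optimal among criteria that use only $L_0$, $|G|$ and the areas, in the following sense. Prescribe $|G|$, an odd $n$, and a value of $A_n$ with $nA_n>0$. A support curve with this area and a long enough segment carries a stationary arc with $L^2=2\pi nA_n$.
\end{example}

\begin{example}[Example Two]
\emph{The length hypothesis cannot be deleted.} Let $\Sigma$ be the unit circle and let $R$ be large. The curve
\[
\theta\mapsto(1,0)+\int_0^\theta\Big(R-\frac2\pi\cos\varphi\Big)e(\varphi)\,d\varphi,\qquad0\le\theta\le2\pi,
\]
ends at $(-1,0)$ and is a strictly convex initial curve. Direct integration gives
\[
K=2\pi,\qquad L=2\pi R,\qquad E=O(R^{-3}),\qquad A_1=\pi R^2+2R+O(1).
\]
Move the final endpoint slightly along $\Sigma$ in the positive direction. This yields a nonempty open set of strictly convex initial curves with $2\pi<K<3\pi$ and
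\[
E(0)=O(R^{-1}),\qquad4\pi A_1=(L_0+2)^2+O(1),\qquad L_0=2\pi R+O(1).
\]
These curves have $l=2$, and $L_0^2/A_3\to4\pi$ as $R\to\infty$. So they satisfy \eqref{old}, whose constant is $\frac92\pi$.

We claim that $T=\infty$. The flow preserves strict convexity, and strictly convex initial curves have $K\ge\pi$ \cite[Lemma~2.6, Proposition~2.8]{MB2}. Put $\psi=K-\pi\ge0$. The curve $\gamma_t$ and its chord enclose the oriented area $A_1+\frac12(\psi-\sin\psi)$. The chord has length at most $2$, so the isoperimetric inequality gives
\[
(L_0+2)^2\ge(L+2)^2\ge(L_0+2)^2-O(1)+2\pi(\psi-\sin\psi).
\]
Hence $\psi=O(1)$ and $L_0-L=O(R^{-1})$, uniformly in time. In particular $|\bk|\le1$. As long as $E\le1$, Lemma~\ref{energy} gives
\[
E(t)+\int_0^t\|V\|_\infty^2\le E(0)+12(L_0-L(t))=O(R^{-1}).
\]
For large $R$ this therefore holds on all of $[0,T)$. If $T$ were finite, $\km^2$ would be integrable, contrary to Lemma~\ref{std}(i). Thus \eqref{old} and cases (ii), (iii) of Theorem~\ref{thmA} all fail for long curves.
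\end{example}

\begin{example}[Example Three]
\emph{Type I singularities occur for every $l\ge2$.} We use half of a shrinking solution of the closed flow. Such solutions were found by Cernomazov \cite{Cer}; we include a short construction of those we need. Let $n=2l-1$ and $\Theta_*=\frac{n\pi}{n+1}\in[\frac34\pi,\pi)$. For $\mu>0$ and $0<b\le1$, solve
\begin{equation}\label{ode}
u''+u=1+\mu/u,\qquad u(0)=b,\quad u'(0)=0 .
\end{equation}
The quantity $u'^2+(u-1)^2-2\mu\log u$ is constant. So $u$ is positive, even and periodic, and it increases from $b$ to a value above $1$ over its half-period $\Theta$. Put $m=\Theta^{-1}\int_0^\Theta u^{-1}d\theta$. Both $\Theta$ and $m$ are continuous in $(\mu,b)$. We look for parameters with $m=1$ and $\Theta=\Theta_*$.

Since $v=u'$ solves $v''+(1+\mu/u^2)v=0$, Sturm comparison gives
\[
\pi(1+\mu/b^2)^{-1/2}\le\Theta<\pi .
\]
Clearly $m<1$ for $b=1$. Where $u\le1$ we have $u'^2\le1+2\mu\log\frac1b$, so
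\[
\pi m\ge\log\tfrac1b\,\big(1+2\mu\log\tfrac1b\big)^{-1/2}.
\]
Thus $m\to\infty$ as $b\to0$, uniformly for bounded $\mu$. It follows that $\Theta\to\pi$ as $\mu\to0$ on the set $\{m=1\}$.

Next we show that $\Theta<\frac34\pi$ on $\{m=1\}$ for large $\mu$. Integrating \eqref{ode} gives $\int_0^\Theta u=(1+\mu)\Theta$. Testing \eqref{ode} with $\cos(\pi\theta/\Theta)$ then gives
\[
\frac\mu{1+\mu}\cdot\frac1\Theta\int_0^\Theta\frac{\cos(\pi\theta/\Theta)}u\,d\theta\le\frac{\pi^2}{\Theta^2}-1 .
\]
Suppose that $\Theta\ge\frac34\pi$ along a sequence $\mu\to\infty$. For fixed small $\eta>0$ we have $u''\ge\mu/u(\eta)-u(\eta)$ on $[0,\eta]$, which forces $u(\eta)\to\infty$. So the probability measures $d\theta/(\Theta u)$ concentrate at $0$, and the left side tends to $1$. The right side is at most $\frac79$, a contradiction.

Now take a rectangle $[\mu_1,\mu_2]\times[b_0,1]$, with $\mu_1$ small, $\mu_2$ large and then $b_0$ small. The function $m-1$ has opposite signs on the sides $b=b_0$ and $b=1$. Let $\chi$ be affine with $\chi(\mu_1)=1$ and $\chi(\mu_2)=-1$. By compactness, for large $M$ the function $\Theta-\Theta_*+M\chi(\mu)|m-1|$ has opposite signs on the other two sides. The Poincar\'e--Miranda theorem gives a common zero, at which $m=1$ and $\Theta=\Theta_*$.

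For this solution put $h=(u-1)/\mu$, so that $h''+h=1/u$, and define
\[
\Gamma=h'e-hJe\qquad\text{on }[0,n\pi].
\]
Then $\Gamma'=e/u$, so $\kappa=u$. The interval consists of $n+1$ half-periods. Hence $\bk=1$, and $h'=0$ at both ends. So $\Gamma$ starts and ends on the vertical axis, with tangents $(1,0)$ and $(-1,0)$, and
\[
\kappa-\bk=\mu h=-\mu\la\Gamma,\nu\ra .
\]
Let $\Sigma$ contain a segment of the vertical axis around the origin, with $G$ on its left. For small $T$, the curves $\sqrt{2\mu(T-t)}\,\Gamma$ solve \eqref{flow} and \eqref{bc} up to reparametrization. They have $L_0<d_\Sigma$, $K=(2l-1)\pi$ and $A=0$, and their singularity is of type I.
\end{example}

\end{document}
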